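\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{conv}[thm]{Convention}
\numberwithin{equation}{thm}

\def\Tr{\operatorname{Tr}}
\def\depth{\operatorname{depth}}
\def\hgt{\operatorname{ht}}
\def\ord{\operatorname{ord}}

\begin{document}
\setlength{\baselineskip}{15pt}
\title[On tame abelian extensions of regular rings]{On tame abelian extensions of regular rings and Hilbert's Theorem 90}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Katz and Sridhar (\cite{KS}) produces a small Cohen-Macaulay algebra for the normalization of an unramified regular local ring of mixed characteristic $p$ in an abelian extension of tamely $p$-ramified type, when $p$ kills the $p$-torsion of the Galois group. We give a short proof based on the additive form of Hilbert's Theorem 90. The proof uses neither the restriction on the $p$-torsion nor the assumption that the base ring is unramified.
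\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a regular local ring with quotient field $L$, and let $R$ be its normalization in a finite Galois extension $K/L$. The ring $R$ is determined by its localizations in codimension one, so one may hope to read off its depth from the ramification there. Failing that, one may ask whether $R$ has a \textit{small Cohen-Macaulay algebra}, i.e., a module finite extension ring that is Cohen-Macaulay. In mixed characteristic such algebras do not always exist, see \cite{ST}.

Roberts proved in \cite{RO} that $R$ is Cohen-Macaulay if $K/L$ is abelian and $[K:L]$ is invertible in $S$. Koh showed in \cite{KO} that this fails for a cyclic cubic extension in mixed characteristic $3$. Katz and Sridhar found a substitute for Roberts's theorem in this modular situation. Their hypothesis, recalled in Definition \ref{def:type}, asks that after a suitable finite regular base change, both the extension and the radicals of its prime divisors be tamely ramified in codimension one over $p$.

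\begin{thm}[{\cite[Theorem 5.1]{KS}}]\label{thm:KS}
Suppose $S$ is unramified of mixed characteristic $p>0$, and $K/L$ is abelian and of tamely $p$-ramified type over $S$. Suppose also that $p$ kills the $p$-torsion of $\mathrm{Gal}(K/L)$. Then $R$ has a small Cohen-Macaulay algebra.
\end{thm}

We give a short proof of a stronger statement. Below, \textit{tame} means tamely ramified in codimension one, and the \textit{canonical divisors} are the primes occurring in the radicands given by Kummer theory (Definitions \ref{def:tame} and \ref{def:canonical}).

\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro}
Let $T$ be a semi-local regular domain containing a primitive $n$-th root of unity, with quotient field $F$ of characteristic zero. Let $K/F$ be a tame abelian extension of exponent $n$. Assume that each canonical divisor of $K/F$ has a generator $f$ for which $F(\sqrt[n]{f})/F$ is tame. Then the normalization of $T$ in some finite abelian extension of $F$ containing $K$ is a free $T$-module.
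\end{thm}

Theorem \ref{thm:KS} follows at once, without its hypothesis on the $p$-torsion and without two of the three conditions that define tamely $p$-ramified type (Corollary \ref{cor:KS}).

The main point is that the normalization $D$ of $T$ in a tame extension $F(\omega)$ is free, when $\omega^n$ is a prime element or a unit. For $n=p$, this is obtained in \cite{KS} from a numerical criterion for tameness, a computation of $D$ as the dual of an explicit ideal, the Hilbert-Burch theorem and linkage. The part of $n$ prime to $p$ is then treated separately, using \cite{HK}. Our argument does not compute $D$ and is the same for all $n$. Let $\sigma$ generate the Galois group. A depth count shows that every element of $D$ of trace zero lies in $(\sigma-1)D$. Consequently, if $D_i$ consists of the elements of $D$ of degree less than $i$ in $\omega$, there are exact sequences
\[
0\longrightarrow T\longrightarrow D_{i+1}\xrightarrow{\ \omega^{-1}(\sigma-1)\ } D_i\longrightarrow 0 ,
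\]
and $D$ is free by induction. Only textbook results are quoted in the proof.

The remaining step, which is to adjoin roots of the prime and unit factors of the radicands and take a tensor product of normalizations, is due to Katz and Sridhar \cite{KS}. Earlier freeness results for radicals of square free elements are in \cite[Lemma 3.2]{KA} and \cite{KS0}. Our other ingredients also have precedents. Kir\'aly and L\"utkebohmert \cite{KL} use divided differences to prove freeness for actions of prime order with principal augmentation ideal. Comparing group cohomology with the depth of the invariant ring is a standard method in modular invariant theory, see \cite{ES,KE}. The reflexivity of $D/T$ underlies the known argument for quadratic extensions, see for instance \cite[Section 2]{MSS}.

Section 2 fixes the terminology. Section 3 proves the integral form of Hilbert's Theorem 90 and applies it to a single radical. Section 4 deduces the main theorem, and Section 5 comments on its hypotheses.

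\section{Preliminaries}

In this section we recall standard facts on inertia groups and the definitions of \cite{KS}. All references to \cite{KS} are to its arXiv version.

\begin{conv}\label{conv}
\begin{enumerate}
\item $T$ is a semi-local regular domain, not a field, whose quotient field $F$ has characteristic zero. Thus $T$ is a UFD, and finitely generated projective $T$-modules are free. Field extensions of $F$ are finite and lie in a fixed algebraic closure.
\item The normalization $D$ of $T$ in an extension of $F$ is a finitely generated reflexive $T$-module. In particular $D=\bigcap_{\hgt P=1}D_P$, and $\depth D_P\geq 2$ when $\hgt P\geq 2$. Here $P$ denotes a prime of $T$ and depth is taken over $T_P$. The zero module has infinite depth.
\end{enumerate}
\end{conv}

\begin{dfn}\label{def:tame}
Let $E/F$ be Galois with group $G$, and let $D$ be the normalization of $T$ in $E$. The inertia group of a prime $Q$ of $D$ is
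\[
I_Q=\{g\in G \mid gx\equiv x \bmod Q \text{ for all } x\in D\}.
\]
We call $E/F$ \textit{tame} if $|I_Q|$ is nonzero in $D/Q$ for every $Q$ of height at most one.
\end{dfn}

\begin{rem}\label{rem:inertia}
Let $Q$ have height one. Then $|I_Q|$ is the product of the ramification index and the inseparable degree of the residue field extension at $Q$. Moreover, $I_Q$ restricts onto the corresponding inertia group of any Galois subextension. See \cite[Chapter I, \S7]{SE}. This has the following consequences.
\begin{enumerate}
\item For a height one prime $P$ of $T$, the ring $D_P$ is \'etale over $T_P$ if and only if $I_Q=1$ for all $Q$ over $P$.
\item Galois subextensions of tame extensions are tame. So are composita of tame extensions, since an inertia group of a compositum embeds in the product of its restrictions.
\item In \cite[Definition 2.6]{KS}, the map $T\to D$ is called \textit{tamely $p$-ramified} if at each height one prime $Q$ containing $p$, the residue field extension is separable and the ramification index is prime to $p$. If all prime integers other than $p$ are units in $T$, this says exactly that $E/F$ is tame.
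\end{enumerate}
\end{rem}

\begin{dfn}[{\cite[Section 4]{KS}}]\label{def:canonical}
Let $K/F$ be abelian of exponent $n$, and suppose $T$ contains a primitive $n$-th root of unity. Put $U=F^\times\cap (K^\times)^n$. By Kummer theory, $U/(F^\times)^n$ is finite and $K$ is generated by the $n$-th roots of the elements of $U$. The \textit{canonical divisors} of $K/F$ are the finitely many height one primes $P$ of $T$ such that $n\nmid \ord_P(g)$ for some $g\in U$.

The extension $K/F$ is \textit{tamely $p$-ramified over $T$} if the normalization of $T$ in $K$ is tamely $p$-ramified, and each canonical divisor has a generator $f$ for which the same is true of the normalization of $T$ in $F(\sqrt[n]{f})$.
\end{dfn}

\begin{dfn}[{\cite[Definitions 4.10 and 4.12]{KS}}]\label{def:type}
Let $S$ be an unramified regular local ring of mixed characteristic $p$ with quotient field $L$. Let $K/L$ be abelian, and let $\epsilon$ be a root of unity whose order is the exponent of $K/L$. Then $K/L$ is \textit{of tamely $p$-ramified type over $S$} if $S[\epsilon]$ has a module finite regular extension domain $T$, with quotient field $F$, such that:
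\begin{enumerate}
\item only one prime of $T$ lies over each height one prime of $S[\epsilon]$ containing $p$;
\item the order of $p$ at the primes containing it is unchanged on passing from $S[\epsilon]$ to $T$;
\item $KF/F$ is tamely $p$-ramified over $T$.
\end{enumerate}
\end{dfn}

Only condition (3) will be used.

\section{Hilbert's Theorem 90 revisited}

In this section we treat a single radical. The following lemma is classical in dimension one. Its content is that regularity of $T$ carries the conclusion to all dimensions.

\begin{lem}\label{lem:90}
Let $E/F$ be a tame cyclic extension with Galois group generated by $\sigma$, and let $D$ be the normalization of $T$ in $E$. Then every element of $D$ of trace zero lies in $(\sigma-1)D$.
\end{lem}

\begin{proof}
Let $N$ be the kernel of $\Tr\colon D\to T$, and put $H=N/(\sigma-1)D$. Since the invariants of $D$ are $T$, there is an exact sequence
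\begin{equation}\label{eq:H}
0\longrightarrow D/T\xrightarrow{\ \sigma-1\ } N\longrightarrow H\longrightarrow 0 .
\end{equation}
We show that no prime $P$ of $T$ is associated to $H$.

Suppose $\hgt P\leq 1$, and let $Q$ be a prime of $D$ over $P$. Modulo $Q$, the trace is $|I_Q|$ times a sum of distinct ring homomorphisms $D\to D/Q$, one for each coset of $I_Q$. It is therefore nonzero, by tameness and the linear independence of characters. So some $t\in D_P$ has trace $1$. Now Hilbert's formula applies. Let $n=[E:F]$, and for $x\in N_P$ put
\[
s_i=x+\sigma x+\dots+\sigma^{i-1}x,\qquad y=\sum_{i=0}^{n-1}s_i\,\sigma^i(t)\in D_P .
\]
As $s_0=s_n=0$ and $\sigma s_i=s_{i+1}-x$, we get $\sigma y=y-x$. Hence $H_P=0$.

Suppose $\hgt P\geq 2$. We claim that $\depth (D/T)_P\geq 2$. If $\hgt P=2$, then $D_P$ is free by the Auslander-Buchsbaum formula. Since $1\notin PD_P$, the element $1$ belongs to a basis, and $(D/T)_P$ is free as well. If $\hgt P\geq 3$, the depth lemma \cite[Proposition 1.2.9]{BH} gives
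\[
\depth (D/T)_P\geq \min\{\depth T_P-1,\ \depth D_P\}\geq 2 .
\]
This proves the claim. Since $N$ is torsion free, the depth lemma applied to \eqref{eq:H} now gives $\depth H_P\geq 1$. So $P$ is not associated to $H$.
\end{proof}

\begin{prop}\label{prop:radical}
Suppose $T$ contains a primitive $n$-th root of unity. Let $f\in T$ be a prime element or a unit, and assume $E=F(\sqrt[n]{f})$ is tame over $F$. Let $D$ be the normalization of $T$ in $E$. Then
\begin{enumerate}
\item $D_P$ is \'etale over $T_P$ for each height one prime $P$ not containing $f$;
\item $D$ is a free $T$-module.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\omega=\sqrt[n]{f}$. The Galois group has a generator $\sigma$ with $\sigma\omega=\zeta\omega$, where $\zeta\in T$ is a root of unity of order $d=[E:F]$. If $f$ is prime, then $d=n$ by Eisenstein's criterion. If $f$ is a unit, then $\omega^d$ is a unit of $T$, and we replace $(n,f)$ by $(d,\omega^d)$. So we may assume $d=n$.

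(1) Let $Q$ lie over $P$ and put $e=|I_Q|$. A generator of $I_Q$ multiplies $\omega$ by a root of unity $\xi$ of order $e$. As $\omega\notin Q$, we have $\xi\equiv 1\bmod Q$. If $e>1$, then $0=1+\xi+\dots+\xi^{e-1}\equiv e \bmod Q$, contrary to tameness. So $I_Q=1$.

(2) For $0\leq i\leq n$, let $V_i$ be the $F$-span of the $\omega^j$ with $0\leq j<i$, and put $D_i=D\cap V_i$. Thus $D_0=0$ and $D_n=D$. Fix $i<n$. We first note that
\begin{equation}\label{eq:divide}
D\cap \omega V_i=\omega D_i .
\end{equation}
The inclusion $\supseteq$ is clear. For the other, let $x=a_1\omega+\dots+a_i\omega^i\in D$ with $a_j\in F$. It suffices to see that $x/\omega\in D_P$ for each height one prime $P$. If $f\notin P$, then $\omega$ is a unit of $D_P$. If $f\in P$, then $X^n-f$ is Eisenstein over $T_P$, so $D_P=T_P[\omega]$ and all the $a_j$ lie in $T_P$. This proves \eqref{eq:divide}.

The map $\sigma-1$ kills $1$ and multiplies $\omega^j$ by $\zeta^j-1\neq 0$ for $0<j<n$. So an element $y\in E$ lies in $V_{i+1}$ if and only if $(\sigma-1)y\in\omega V_i$. Also, the elements of $\omega V_i$ have trace zero. By Lemma \ref{lem:90}, then, $\sigma-1$ maps $D_{i+1}$ onto $D\cap\omega V_i=\omega D_i$. We obtain an exact sequence
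\[
0\longrightarrow T\longrightarrow D_{i+1}\xrightarrow{\ \omega^{-1}(\sigma-1)\ } D_i\longrightarrow 0 .
\]
By induction on $i$, every $D_i$ is free. In particular $D$ is free.
\end{proof}

\section{Abelian extensions with arbitrary $p$-torsion}

In this section we prove Theorem \ref{thm:intro} and deduce Theorem \ref{thm:KS}.

\begin{thm}\label{thm:main}
Suppose $T$ contains a primitive $n$-th root of unity, and let $K/F$ be a tame abelian extension of exponent $n$. Assume the canonical divisors of $K/F$ have generators $f_1,\dots,f_r$ such that each $F(\sqrt[n]{f_i})/F$ is tame. Then the normalization of $T$ in $E=K(\sqrt[n]{f_1},\dots,\sqrt[n]{f_r})$ is a free $T$-module.
\end{thm}

\begin{proof}
Write $K=F(\sqrt[n]{g_1},\dots,\sqrt[n]{g_s})$. After multiplying by $n$-th powers, each $g_j$ is a unit $u_j$ of $T$ times a monomial in the $f_i$. List the $f_i$ and the $u_j$ together as $a_1,\dots,a_t$. Then $E$ is the compositum of the fields $E_k=F(\sqrt[n]{a_k})$. By Remark \ref{rem:inertia}(2), $E/F$ is tame, and hence so is each $E_k/F$.

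Let $A_k$ be the normalization of $T$ in $E_k$, and put
\[
B=A_1\otimes_T\dots\otimes_T A_t .
\]
By Proposition \ref{prop:radical}(2), $B$ is a free $T$-module. A height one prime $P$ of $T$ contains at most one of the $a_k$; say it contains none of $a_2,\dots,a_t$. By Proposition \ref{prop:radical}(1), $B_P$ is \'etale over the Dedekind domain $(A_1)_P$, and so is regular. Since $B$ is free, $B=\bigcap_{\hgt P=1}B_P$. Therefore $B$ is integrally closed in
\[
B\otimes_TF=E_1\otimes_F\dots\otimes_FE_t .
\]
This ring is a finite product of fields, one of which is $E$. So the normalization of $T$ in $E$ is a direct factor of $B$. It is thus projective over $T$, and hence free.
\end{proof}

The next statement contains Theorem \ref{thm:KS}, because Definition \ref{def:type}(3) supplies the ring $T$.

\begin{cor}\label{cor:KS}
Let $S$ be any regular local ring of mixed characteristic $p$, with quotient field $L$. Let $R$ be its normalization in a finite abelian extension $K/L$. Suppose $S$ has a module finite regular extension domain $T$, with quotient field $F$, such that $T$ contains a root of unity whose order is the exponent of $KF/F$, and $KF/F$ is tamely $p$-ramified over $T$. Then $R$ has a small Cohen-Macaulay algebra.
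\end{cor}

\begin{proof}
The ring $T$ is semi-local, and all prime integers other than $p$ are units in it. By Remark \ref{rem:inertia}(3), Theorem \ref{thm:main} applies to $KF/F$. It gives a finite extension of $KF$ in which the normalization $D$ of $T$ is $T$-free, and hence Cohen-Macaulay. The ring $D$ contains $R$ and is module finite over $S$, so it is module finite over $R$.
\end{proof}

\section{Comments on the hypotheses}

We close by locating the step that fails for a general radicand, and by showing that the hypotheses of Theorem \ref{thm:main} can be met in every exponent $p^k$. We make no claim about extensions whose canonical divisors have no tame generators; these are discussed in \cite[Section 6]{KS}.

\begin{rem}[\textbf{Koh's example}]
In \cite[Example 2.4]{KO} one has $n=p=3$ and $\omega^3=ab^2$, with $a$ and $b$ non-associate primes. The extension is tame, see \cite[Example 5.2]{KS}, but $D$ is not free. Lemma \ref{lem:90} still holds here, and what fails is \eqref{eq:divide}. Indeed, $\omega^2/b$ is integral, its cube being $a^2b$, whereas $\omega/b$ has cube $a/b$ and is not integral.
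\end{rem}

\begin{ex}
Let $n=p^k$ with $k\geq 1$, and let $\zeta$ be a primitive $n$-th root of unity. Let $T$ be the localization of $\mathbb{Z}_p[\zeta][x,y,u,v]$ at $(\zeta-1,x,y,u,v)$. The elements
\[
a=x^n+p^{2k+1}y,\qquad b=u^n+p^{2k+1}v
\]
are non-associate primes of $T$. The only height one prime containing $p$ is $P=(\zeta-1)T$. By Hensel's lemma, $a/x^n$ and $b/u^n$ are $n$-th powers in the completion of $T_P$. So $P$ splits completely in $F(\sqrt[n]{a},\sqrt[n]{b})$, and this extension is tame. Hence Theorem \ref{thm:main} applies to each of the cyclic extensions $F(\sqrt[n]{ab^j})/F$, which have degree $p^k$.
\end{ex}

\end{document}
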